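\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\spawn}{\mathsf{spawn}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\filter}{\mathsf{filter}}
\newcommand{\Ext}{\mathit{Ext}}
\newcommand{\Sext}{\Sigma_{\mathit{ext}}}
\newcommand{\Ssp}{\Sigma_{\mathit{sp}}}
\newcommand{\Sbar}{\overline{\Sigma}}
\newcommand{\br}{\overline{r}}
\newcommand{\bw}{\overline{w}}
\newcommand{\up}{{\uparrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}[1]{\xrightarrow{#1}}
\newcommand{\sact}[1]{\stackrel{#1}{\Longrightarrow}}

\begin{document}
\title{Reachability for dynamic parametric processes:\\ a short proof via subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Dynamic parametric processes are trees of threads in which each thread can
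create any number of identical children, and data is exchanged through shared
variables without locks. Muscholl, Seidl and Walukiewicz proved that
reachability is decidable when the threads come from an admissible class of
automata, such as pushdown or higher-order pushdown automata. We give a short
proof of their theorem. It works directly on the original semantics, using the
subword order, and its algorithm is a single saturation loop.
\end{abstract}

\section{Introduction}

A multi-threaded program need not have a fixed set of threads. A running thread
may start new ones, hand them data and collect their results, and the new
threads may do the same in turn. If threads also call recursive procedures,
then neither the tree of threads nor the state of a single thread is bounded.
Automatic verification is then impossible in general, as two synchronizing
pushdown threads are enough to make reachability undecidable~\cite{Ram00}.

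One way to regain decidability is to give up shared data, as in dynamic
pushdown networks~\cite{BMT05}. Another, proposed by Kahlon~\cite{Kah08}, is to
give up control over the number of threads. Hague~\cite{Hag11} proved
reachability decidable for a pushdown leader and arbitrarily many identical
pushdown contributors that read and write a finite store without locks.
Esparza, Ganty and Majumdar~\cite{EGM16} determined the complexity of this
problem. La Torre, Muscholl and Walukiewicz~\cite{LMW15} extended decidability
to other classes of threads and to hierarchies of fixed depth. Finally,
Muscholl, Seidl and Walukiewicz~\cite{MSW17} introduced \emph{dynamic
parametric processes}, where the hierarchy is built at run time and its depth
is unbounded. Their main theorem says that reachability is decidable for every
class of threads that is \emph{admissible}: in essence, it has decidable
emptiness and is closed under products with finite automata. The form of
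communication matters here. With rendez-vous, reachability over trees is
undecidable even for finite-state threads; see~\cite{DMS26} for decidable
restrictions.

The proof in~\cite{MSW17}, the only one we know of, takes three sections. It
first replaces the semantics, which uses multisets of children, by one that
uses sets. It then introduces signatures of words and a lift operation, and a
third semantics in which a set of words stands for the children. Each change of
semantics requires a simulation argument, and so does invariance under lift.
Lift induces a well-quasi-order, and the algorithm computes the minimal
behaviors for this order, one tree depth after another.

We derive the same theorem from one observation. \emph{The children of a
process can jointly perform a sequence of actions if and only if every
non-empty prefix of the sequence contains a behavior of a single child, as a
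scattered subword that ends at the last letter of the prefix.} So it is enough
to know the behaviors of a single child up to this order. Our algorithm
collects behaviors until it can derive no new one that is not above an old one,
and it stops by Higman's lemma. There is no set semantics, no signature or
lift, no computation of minimal words, and no iteration over depths. Apart from
closure properties of regular languages, Higman's lemma is the only result that
we use without proof.

Several ingredients come from earlier work. From~\cite{MSW17} we keep the idea
of summarizing a subtree by its external behavior, of running the parent
against an assumed set of behaviors, and of obtaining termination from Higman's
lemma. Dedicating a contributor to each write, and describing what it needs by
an upward-closed language, is due to Hague~\cite{Hag11}. The Copycat and
Monotonicity Lemmas of~\cite{EGM16} are close relatives. Computing a basis of
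an upward-closed set by asking repeatedly for an uncovered element is a
classical technique~\cite{vL78,VJ85}, which is also used in~\cite{MSW17}. What
we add is to dedicate a child to \emph{every} action, including reads and
spawns. This describes the joint sequences of the children exactly, so the
description can be applied at all levels of the tree at once.

\medskip
\noindent
\emph{Overview.} Section~\ref{s:defs} recalls the model and states the theorem.
Section~\ref{s:subwords} proves the two halves of the observation above, in the
form needed by the algorithm. Section~\ref{s:sat} gives the algorithm and
completes the proof.

\section{Basic definitions}\label{s:defs}

The model, the problem and the notion of admissibility are those
of~\cite{MSW17}. We begin with a small example.

\begin{example}\label{e:one}
Every sub-process has one local variable $x$, initially $0$. It reads its own
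$x$ by actions $r(x,v)$, and writes the $x$ of its parent by output actions
$o(x,v)$. The root starts in state $p$, and the transitions are
\[
\begin{array}{l@{\qquad}l}
p\act{o(x,1)}p, & p_1\act{r(x,1)}p_2\act{o(x,2)}p_5,\\[3pt]
p\act{\spawn(p)}p_1, & p_1\act{r(x,2)}p_3\act{r(x,1)}p_4\act{o(x,\#)}p_5.
\end{array}
\]
The root can output $\#$ as follows. It spawns two children. The first one
spawns a child of its own, receives $1$ from it, and outputs $2$. After the
root has read this value, the second child outputs $1$. The root reads it and
outputs $\#$.
\end{example}

\subsection{Transition systems}

A \emph{dynamic parametric process} is a tuple
$\Ss=\langle Q,G,X,V,\Delta,q_\init,v_\init\rangle$. Here $Q$ is a set of
states, which may be infinite, $G$ and $X$ are disjoint finite sets of global
and local variables, $V$ is a finite set of values, $q_\init\in Q$ and
$v_\init\in V$. Throughout, $g$ ranges over $G$, $x$ over $X$, $y$ over
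$G\cup X$, and $v$ over $V$. The set $\Delta$ consists of transitions
$q\act{a}q'$ with the following kinds of labels:
\begin{itemize}
\item the silent action $\tau$;
\item reads $r(y,v)$ and writes $w(y,v)$ of a global variable or of one's own
  local variable;
\item inputs $i(x,v)$ and outputs $o(x,v)$, which read and write a local
  variable of the parent;
\item $\spawn(p)$ with $p\in Q$, which creates any number of children in
  state $p$.
\end{itemize}
The set $\Ssp$ of spawn labels that occur in $\Delta$ is required to be finite.
We put
\[
\Sext=\{i(x,v),o(x,v),r(g,v),w(g,v) : x\in X,\ g\in G,\ v\in V\},
\]
and call these the \emph{external actions}. The \emph{barred labels}
$\br(y,v)$ and $\bw(y,v)$ will record that $y$ is read or written by a
descendant. We write $\Sbar$ for the set of barred labels. We work with two
finite alphabets: $\Sigma$ consists of $\Sbar$ and the labels that occur in
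$\Delta$, while $\Gamma=\Ssp\cup\Sext$.

\subsection{Multiset semantics}

A configuration is a finite \emph{tree} $t=(q,\lambda,M)$, where $q\in Q$,
$\lambda:X\to V$, and $M$ is a finite multiset of trees, the \emph{children}.
We write $[t_1,\dots,t_n]$ for multisets and $+$ for their sum. A new
sub-process in state $p$ is the tree $t_p=(p,\lambda_\init,[\,])$, where
$\lambda_\init$ has constant value $v_\init$.

A step of a tree has a label $a\in\Sigma$. Its parent sees this step as
$\ext(a)$, and its children take part in it by performing $\filter(a)$. The
morphisms $\ext:\Sigma^*\to\Sext^*$ and $\filter:\Sigma^*\to\Gamma^*$ are given
by the following table.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
a & \ext(a) & \filter(a)\\ \hline
\tau,\ r(x,v),\ w(x,v) & \eps & \eps\\
a\in\Sext & a & \eps\\
\spawn(p) & \eps & \spawn(p)\\
\br(x,v) & \eps & i(x,v)\\
\bw(x,v) & \eps & o(x,v)\\
\br(g,v) & r(g,v) & r(g,v)\\
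\bw(g,v) & w(g,v) & w(g,v)
\end{array}
\]
The effect on the root of the tree is a \emph{local step}
$(q,\lambda)\act{a}(q',\lambda')$, defined by two conditions:
\begin{description}
\item[(Q)] Either $q\act{a}q'$ is in $\Delta$, or $a\in\Sbar$ and $q'=q$.
\item[(V)] If $a$ is $w(x,v)$ or $\bw(x,v)$, then $\lambda'$ is $\lambda$ with
  $x$ set to $v$; otherwise $\lambda'=\lambda$. If $a$ is $r(x,v)$ or
  $\br(x,v)$, then $\lambda(x)=v$.
\end{description}
Steps of trees, labeled in $\Sigma$, and steps of multisets, labeled in
$\Gamma$, are the least relations satisfying the three rules below. An arrow
labeled by a word denotes a sequence of steps, so $\sact{\eps}$ is equality.
For $b\in\Sext$, a \emph{$b$-move} from $t$ to $t'$ is a sequence of steps
$t\sact{\alpha a}t'$ with $\ext(\alpha)=\eps$ and $\ext(a)=b$.
\begin{description}
\item[(T)] $(q,\lambda,M)\sact{a}(q',\lambda',M')$ if
  $(q,\lambda)\act{a}(q',\lambda')$ and $M\sact{\filter(a)}M'$.
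\item[(S)] $M\sact{\spawn(p)}M+[t_p,\dots,t_p]$, with any number $n\ge0$ of
  copies of $t_p$.
\item[(E)] $M+[t_1,\dots,t_n]\sact{b}M+[t'_1,\dots,t'_n]$ if $b\in\Sext$,
  $n\geq1$, and for every $j$ there is a $b$-move from $t_j$ to $t'_j$.
\end{description}
Spelling out (T) for the nine kinds of labels in the table gives the nine rules
of~\cite[Fig.~2]{MSW17}. As in that definition, rule (E) lets several children
perform the same action in one step.\footnote{The figure leaves implicit that
at least one child moves, and that a barred action on a global variable counts
as external, as it does in the definition of $\ext$ in~\cite[Sect.~4]{MSW17}.
Nothing depends on the second point. Our proofs use only that $\ext$ maps each
label to an external action or to $\eps$, so they apply equally if $\ext$ is
the projection onto $\Sext$.}

A word $\alpha\in\Sigma^*$ is a \emph{run from $p$} if $t_p\sact{\alpha}t$ for
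some tree $t$. It is a \emph{local path from $p$} if it labels a sequence of
local steps that starts in $(p,\lambda_\init)$. The two premises of (T) concern
separate components of the tree. Therefore
\begin{equation}\label{eq:split}
\alpha\text{ is a run from }p
\quad\text{iff}\quad
\left\{
\begin{array}{l}
\alpha\text{ is a local path from }p\text{, and}\\[2pt]
{[\,]}\sact{\filter(\alpha)}M\text{ for some }M.
\end{array}\right.
\end{equation}

\subsection{Problem statement and main result}

Configurations do not store the values of global variables. These are checked
on the run instead.

\begin{definition}[Consistency, reachability]
A word $\alpha\in\Sigma^*$ is \emph{consistent} if every read of a global
variable in $\alpha$ has the value of the latest preceding write to that
variable, or the value $v_\init$ if there is no such write. Barred and unbarred
actions count alike. The \emph{reachability problem} asks, given $\Ss$ and a
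value $\#\in V$, whether some consistent run from $q_\init$ contains an action
of the form $w(g,\#)$, $\bw(g,\#)$ or $o(x,\#)$.
\end{definition}

An \emph{automaton} has a finite alphabet, a possibly infinite set of states,
labeled transitions and a set of accepting states. No initial state is fixed.
The \emph{associated automaton} $\Aa_\Ss$ of $\Ss$ has states $Q$, all of them
accepting, and transitions $\Delta$. Its alphabet is $\Sigma\setminus\Sbar$.

\begin{definition}[Admissible class]
A class $\Cc$ of automata is \emph{admissible} if the following can be done
effectively for $\Aa\in\Cc$.
\begin{itemize}
\item \emph{Emptiness check:} given a state $q$, decide whether $\Aa$ accepts
  some word from $q$, and if so, compute one.
\item \emph{Alphabet extension:} given finitely many new letters, add a
  self-loop on each of them at every state. The result is in $\Cc$.
\item \emph{Product:} given a finite automaton over the same alphabet,
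  construct its synchronous product with $\Aa$, where a pair of states is
  accepting if both components are. The result is in $\Cc$.
\end{itemize}
\end{definition}

\begin{theorem}[Muscholl, Seidl, Walukiewicz~\cite{MSW17}]\label{thm:main}
For every admissible class $\Cc$, reachability is decidable for the dynamic
parametric processes $\Ss$ with $\Aa_\Ss\in\Cc$.
\end{theorem}

\section{External behaviors and subwords}\label{s:subwords}

In this section we replace the condition on multisets in~\eqref{eq:split} by a
condition on subwords. Admissibility plays no role yet.

\begin{definition}[Order]
For words $u=b_1\cdots b_k$ and $u'$ in $\Gamma^+$, we write $u\le u'$ if
\[
u'\in\Gamma^*b_1\,\Gamma^*b_2\cdots\Gamma^*b_k ,
\]
that is, if $u$ is a scattered subword of $u'$ and both end with the same
letter. For $L\subseteq\Gamma^+$, let
$\up L=\{u' : u\le u'\text{ for some }u\in L\}$.
\end{definition}

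\begin{definition}[Behaviors, $L$-runs]
The set of \emph{behaviors} of $\Ss$ is
\[
\Ext=\{\spawn(p)\,\ext(\alpha) : \spawn(p)\in\Ssp,\
  \alpha\text{ is a run from }p\}.
\]
Let $L\subseteq\Gamma^+$. An \emph{$L$-run from $p$} is a local path $\alpha$
from $p$ such that every non-empty prefix of $\filter(\alpha)$ belongs to
$\up L$. We put
\[
\Ext(L)=\{\spawn(p)\,\ext(\alpha) : \spawn(p)\in\Ssp,\
  \alpha\text{ is an $L$-run from }p\}.
\]
\end{definition}

A behavior is what a parent sees of one child, starting with its creation. We
think of $L$ as the behaviors known so far, and of $\Ext(L)$ as those that can
be derived from them. The first lemma says that such derivations are sound.

\begin{lemma}\label{l:sound}
If $L\subseteq\Ext$, then for all $p\in Q$, every $L$-run from $p$ is a run
from $p$. In particular, $\Ext(L)\subseteq\Ext$.
\end{lemma}

\begin{proof}
Let $\alpha$ be an $L$-run from $p$, and let $\filter(\alpha)=b_1\cdots b_n$.
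By~\eqref{eq:split}, it suffices to execute $b_1\cdots b_n$ from the empty
multiset. We use $n$ children $c_1,\dots,c_n$, where $c_j$ is responsible for
step $j$.

The prefix $b_1\cdots b_j$ belongs to $\up L\subseteq\up\Ext$. So there are
positions $i_0<\dots<i_k=j$, a state $p'$ and an execution
$t_{p'}\sact{\beta}t'$, all depending on $j$, such that
\begin{equation}\label{eq:child}
b_{i_0}=\spawn(p')\qquad\text{and}\qquad b_{i_1}\cdots b_{i_k}=\ext(\beta).
\end{equation}
Cut this execution after each of the $k$ labels that $\ext$ does not erase. For
$h=1,\dots,k$, the $h$-th piece is a $b_{i_h}$-move. We schedule $c_j$ to be
created as $t_{p'}$ at step $i_0$, to make these $k$ moves at steps
$i_1,\dots,i_k$, and to do nothing at the other steps.

Now let all the children follow their schedules, and consider step $i$. If
$b_i=\spawn(q)$, then all that is scheduled is the creation of copies of $t_q$.
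This is an instance of (S). If $b_i\in\Sext$, then only $b_i$-moves are
scheduled, and there is at least one, namely that of $c_i$. This is an instance
of (E).
\qed
\end{proof}

The second lemma says that once nothing new can be derived, nothing is missing.

\begin{lemma}\label{l:complete}
If $\Ext(L)\subseteq\up L$, then for all $p\in Q$, every run from $p$ is an
$L$-run from $p$.
\end{lemma}

\begin{proof}
Let $t_p\sact{\alpha}t$. We use induction on the depth of $t$, for all $p$ and
$\alpha$ at once. By (T), $\alpha$ is a local path from $p$, and the multiset
of children, initially empty, performs $\filter(\alpha)=b_1\cdots b_n$. For
each $j$ we find a word $u\in\Ext(L)$ with $u\le b_1\cdots b_j$. This suffices,
since $\Ext(L)\subseteq\up L$ and $\le$ is transitive.

If $b_j=\spawn(p')$, take $u=b_j$. It is in $\Ext(L)$ because the empty word is
an $L$-run from $p'$.

Otherwise step $j$ is an instance of (E). Choose a child that moves in this
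step, and let $t'$ be the tree it reaches. This child was created as some
$t_{p'}$ at a step $i_0$, and has since moved at steps $i_1<\dots<i_k=j$.
Together, its moves form an execution $t_{p'}\sact{\beta}t'$ that
satisfies~\eqref{eq:child}. As $t'$ is a child of the root and no rule removes
a node, $t'$ has smaller depth than $t$. By induction, $\beta$ is an $L$-run
from $p'$. So we can take $u=\spawn(p')\,\ext(\beta)=b_{i_0}\cdots b_{i_k}$.
\qed
\end{proof}

\section{Saturation}\label{s:sat}

It remains to compute a finite set $L$ that meets the assumptions of both
lemmas. From now on, $\Aa_\Ss$ belongs to an admissible class. We use this only
to search for $L$-runs.

\begin{lemma}\label{l:search}
Given a finite set $L\subseteq\Gamma^+$, a state $p$ and a regular language
$R\subseteq\Sigma^*$, one can decide whether $R$ contains an $L$-run from $p$,
and if so, compute one.
\end{lemma}

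\begin{proof}
As $L$ is finite, the definition of $\le$ gives a regular expression for
$\up L$. The words with a non-empty prefix outside $\up L$ form the regular
language $B=(\Gamma^+\setminus\up L)\,\Gamma^*$. There are finitely many
valuations $\lambda$, so we can construct a finite automaton $\Ff$ that accepts
$\alpha$ iff $\alpha\in R$, $\filter(\alpha)\notin B$, and $\alpha$ obeys (V)
starting from $\lambda_\init$. The steps allowed by (Q) are the transitions of
the alphabet extension of $\Aa_\Ss$ by $\Sbar$. Hence the product of this
extension with $\Ff$, started in $p$ and the initial state of $\Ff$, accepts
exactly the $L$-runs from $p$ that lie in $R$. Apply the emptiness check to
this product.
\qed
\end{proof}

Termination will follow from \emph{Higman's lemma}~\cite{Hig52}: in every
infinite sequence $u_1,u_2,\dots$ of words over a finite alphabet, there are
$i<j$ such that $u_i$ is a scattered subword of $u_j$.

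\begin{proof}[of Theorem~\ref{thm:main}]
Start with $L=\emptyset$ and run the following loop:
\begin{center}
\textbf{while} there is a word $u\in\Ext(L)\setminus\up L$ \textbf{do} add one
such $u$ to $L$.
\end{center}
Each round is effective. To test for such a word and to find one, apply
Lemma~\ref{l:search}, for each of the finitely many $\spawn(p)\in\Ssp$, to the
state $p$ and the regular language
$\{\alpha\in\Sigma^* : \spawn(p)\,\ext(\alpha)\notin\up L\}$.

The loop terminates. Otherwise, infinitely many of the added words would end
with the same letter. By Higman's lemma, two of them would satisfy $u\le u'$
with $u$ added before $u'$. But $u'$ was chosen outside $\up L$.

By Lemma~\ref{l:sound}, the loop preserves $L\subseteq\Ext$. When it stops, we
also have $\Ext(L)\subseteq\up L$. By Lemmas~\ref{l:sound}
and~\ref{l:complete}, the runs from $q_\init$ are then exactly the $L$-runs
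from $q_\init$.

Finally, let $R$ be the set of consistent words that contain an action
$w(g,\#)$, $\bw(g,\#)$ or $o(x,\#)$. It is regular, since a finite automaton
can keep track of the values of the global variables. Lemma~\ref{l:search},
applied to $L$, $q_\init$ and $R$, decides reachability.
\qed
\end{proof}

\begin{example}
In Example~\ref{e:one}, write $s$ for $\spawn(p)$ and $o_v$ for $o(x,v)$. The
set of behaviors is $\Ext=s\,o_1^*\{\eps,o_2,o_\#\}$. If the loop always picks
a shortest word, it adds $s$, $s\,o_1$, $s\,o_2$ and $s\,o_\#$, in this order,
and stops. The execution described in Example~\ref{e:one} has the label
\[
\alpha=s\ \bw(x,2)\ r(x,2)\ \bw(x,1)\ r(x,1)\ o_\# .
\]
The word $\filter(\alpha)=s\,o_2\,o_1$ is not a behavior of any single child.
But its three non-empty prefixes lie above $s$, $s\,o_2$ and $s\,o_1$,
respectively, so $\alpha$ is an $L$-run.
\end{example}

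\section{Conclusions}

We have reproved the decidability of reachability for dynamic parametric
processes over an arbitrary admissible class. Because spawning is parametric,
each action of a family of children can be assigned to a child of its own. The
rest of the tree therefore imposes only a regular constraint on the root, and
one saturation loop computes this constraint. The product built in
Lemma~\ref{l:search}, for the final set $L$ and $R=\Sigma^*$, is an automaton
of the given class that accepts exactly the runs of the process. So the
existence of a run with any given regular property is decidable as well.

Like the original proof, ours obtains termination from a well-quasi-order, and
we claim no bound on the running time. We have not revisited the complexity
results of~\cite{MSW17} for pushdown processes with futures or without local
variables. It would be interesting to know whether a suitable choice of words
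in the loop yields those bounds too.

\end{document}
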